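\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks, citecolor=red, linkcolor=blue]{hyperref}

\title{Left properness and Bousfield localisation for higher operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Aa{\mathcal{A}}
\def\Ww{\mathcal{W}}
\def\Uu{\mathcal{U}}
\def\Kk{\mathcal{K}}
\def\Jj{\mathcal{J}}
\def\Ee{\mathcal{E}}
\def\RR{\mathbb{R}}
\def\map{\mathrm{map}}
\def\colim{\mathop{\mathrm{colim}}}
\def\hocolim{\mathop{\mathrm{hocolim}}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{defin}[subsection]{Definition}
\newtheorem{pro}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}We determine when the category of simplicial $n$-operads is left proper, and when it has a left Bousfield localisation whose fibrant objects are the locally constant $n$-operads. Left properness fails for every $n\geq2$, already for normal $n$-operads. In particular their polynomial monad is not tame, contrary to a theorem of Batanin and Berger. The localisation exists nevertheless for $n=2$ and $n=\infty$. For $3\leq n<\infty$ the local equivalences are not the weak equivalences of any model structure. We settle the same question for $n$-operads of homotopy $k$-types, for all $n$ and $k$.

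The existence results rest on a necessary and sufficient condition for localising simplicial algebras in the absence of left properness.\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section*{Introduction}

The problem treated here comes from the operadic approach to the stabilisation hypothesis of Baez-Dolan. An \emph{$n$-operad} in the sense of Batanin \cite{SymBat} has a space of operations for each Fox-Neuwirth cell of the configuration spaces of $\RR^n$, and each incidence between two cells induces a map between the corresponding spaces. The $n$-operad is \emph{locally constant} if all these maps are weak equivalences. Locally constant $n$-operads were proposed in \cite{LocBat} as higher braided operads: for $n=1,2,\infty$ their homotopy category is that of non-symmetric, braided and symmetric operads respectively.

One would like them to be the fibrant objects of a left Bousfield localisation of the category of $n$-operads. The standard existence theorems require left properness, and Batanin-Berger \cite{BB} developed their theory of \emph{tame polynomial monads} in order to supply it. Theorems 12.27 and 12.28 of \cite{BB} assert that the monads for normal, constant-free and reduced $n$-operads are tame. This would give left properness, and with it the localisation. Batanin-White \cite{BW,BW2} later constructed the localisation of general $n$-operads as a \emph{semi-model} category, noting that left properness was not known there. This weaker structure was enough for their proof of the stabilisation hypothesis.

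In this article we solve the original problem for simplicial $n$-operads. The stabilisation hypothesis concerns truncated objects, so we include a truncation level $k$. An $n$-operad is called \emph{$k$-local} if it is locally constant and its spaces of operations are $k$-truncated Kan complexes. A map is a \emph{$k$-local equivalence} if it induces weak equivalences on derived mapping spaces into all $k$-local $n$-operads. For $k=\infty$ there is no truncation.\vspace{1ex}

The main result is the following.

\begin{theorem}\label{main}Let $1\leq n\leq\infty$ and $0\leq k\leq\infty$. Consider the category of general, of constant-free, or of normal simplicial $n$-operads.
\begin{itemize}
\item[(a)]If $n\in\{1,2,\infty\}$ or $k\leq1$, the transferred model structure has a left Bousfield localisation whose weak equivalences are the $k$-local equivalences and whose fibrant objects are the $k$-local $n$-operads.
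\item[(b)]If $\,3\leq n<\infty$ and $k\geq2$, there is no model structure on this category whose weak equivalences are the $k$-local equivalences.
\end{itemize}\end{theorem}

So the untruncated localisation exists exactly when the configuration spaces of $\RR^n$ are aspherical. In the other cases the semi-model structure of \cite{BW} cannot be turned into a model structure, whatever cofibrations one allows. Part (b) is incompatible with the tameness theorems just quoted, and part (a) cannot be obtained from left properness:

\begin{theorem}\label{notproper}The transferred model structure on general, constant-free or normal simplicial $n$-operads is left proper if and only if $n=1$. For $2\leq n<\infty$ the polynomial monads for normal, constant-free and reduced $n$-operads are not tame.\end{theorem}

We locate the faulty step of \cite{BB} in Remark \ref{diamond}. The general theory of tame monads is not affected. Dwyer has shown that symmetric operads are not left proper \cite[Section 4]{HRY}, but his example relies on constants. Ours has neither constants nor non-trivial unary operations.

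What replaces left properness in the proof of Theorem \ref{main}a is a criterion which applies to any finitary monad, polynomial or not.

\begin{theorem}\label{criterion}Let $\Sigma$ be a set of maps between cofibrant simplicial algebras over a finitary monad on $\mathrm{Set}/I$. The left Bousfield localisation at $\Sigma$ exists if and only if the coproduct $X\vee s$ is a $\Sigma$-equivalence for every discrete algebra $X$ and every $s\in\Sigma$. In this case its fibrant objects are the $\Sigma$-local algebras.\end{theorem}

Some condition is needed, as Voevodsky's example \cite[Example 3.48]{Voe} of a non-existent localisation shows. The technique of reducing pushouts to coproducts by bar constructions and diagonals is taken from Rezk \cite{Rezk} and Voevodsky \cite{Voe}, who both use it to study left properness.

For $n$-operads the criterion asks about the \emph{semi-free coproducts} of \cite{BB}. These are colimits over categories of trees, and the issue is how far such a colimit is from the homotopy colimit. The basic case has a geometric description. Suppose that two groups of points of $\RR^n$ are interleaved in the first coordinate, and collapse each group to a point without changing the order of the first coordinates. The two resulting points lie in a common hyperplane, so their relative position ranges over a sphere $S^{n-2}$. The homotopy colimit retains this sphere, while the colimit retains only its set of components. For $n=2$ we prove that, up to local equivalence, nothing is lost. For $3\leq n<\infty$ the loss can be detected in $\pi_2$, and we prove that it never obstructs localisation at the level of fundamental groupoids. For $n=\infty$ it disappears in a filtered colimit.\vspace{1ex}

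The text has three parts.\vspace{1ex}

Part 1 proves Theorem \ref{criterion} and does not mention operads.

Part 2 analyses semi-free coproducts of $n$-operads by means of the complete graph posets of Berger \cite{Berger}, in the extended form of Brun-Fiedorowicz-Vogt \cite{BFV}. It ends with the proof of Theorem \ref{main}a.

Part 3 contains the two obstructions, which give Theorem \ref{notproper} and Theorem \ref{main}b.

The existence results are proved for simplicial sets only, and for reduced $n$-operads we prove only the failure of tameness. The table summarises the outcome. Its first row follows from \cite{BB}.

\begin{figure}[h]\centering
\begin{tabular}{|| c || c | c | c ||}
\hline\hline
simplicial & left & \multicolumn{2}{c||}{$k$-local model structure}\\
\cline{3-4}
$n$-operads & proper & $k=0,1$ & $2\leq k\leq\infty$\\
\hline\hline
$n=1$ & yes & yes & yes\\ \hline
$n=2$ & no & yes & yes\\ \hline
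$3\leq n<\infty$ & no & yes & no\\ \hline
$n=\infty$ & no & yes & yes\\
\hline\hline
\end{tabular}
\caption{Left properness and localisation of $n$-operads}
\end{figure}

\part{Localisation of simplicial algebras}

\section{Closed classes and coproducts}\label{general}

Let $\Aa$ be the category of algebras over a finitary monad on $\mathrm{Set}/I$, and $s\Aa$ the category of simplicial algebras. Coproducts are written $\vee$, and constant simplicial algebras are called \emph{discrete}. By Quillen \cite[II.4]{Quillen} (see also \cite{Rezk}), $s\Aa$ is a combinatorial simplicial model category whose weak equivalences and fibrations are detected on underlying simplicial sets. The tensor is $(X\otimes K)_m=\bigvee_{K_m}X_m$. Every cofibration is a retract, under its domain, of a map which in each degree is the inclusion into the coproduct with a free algebra.

We write $\map(-,-)$ for derived mapping spaces. Let $\Sigma$ be a set of maps between cofibrant objects. An algebra $Z$ is \emph{$\Sigma$-local} if it is fibrant and $\map(s,Z)$ is a weak equivalence for all $s\in\Sigma$. A map $f$ is a \emph{$\Sigma$-equivalence} if $\map(f,Z)$ is a weak equivalence for all $\Sigma$-local $Z$. A $\Sigma$-equivalence between $\Sigma$-local algebras is a weak equivalence. The \emph{localisation at $\Sigma$ exists} if the cofibrations of $s\Aa$ and the $\Sigma$-equivalences are the cofibrations and weak equivalences of a model structure.

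\begin{defin}[cf. \cite{Voe}]A class of maps of $s\Aa$ is \emph{closed} if it contains the weak equivalences, has the $2$-out-of-$3$ property, is stable under filtered colimits, and contains the diagonal of any map $f_\bullet$ of simplicial objects of $s\Aa$ as soon as it contains all $f_p$.\end{defin}

Closed classes are stable under retracts and transfinite composition, since both can be expressed by filtered colimits. The diagonal is the realisation functor of $s\Aa$. Diagonals and filtered colimits preserve all weak equivalences, so they compute homotopy colimits. Hence the $\Sigma$-equivalences form a closed class.

For $s\in\Sigma$ let $j_s$ be the inclusion of the domain of $s$ into its mapping cylinder. Let $J_\Sigma$ consist of the usual generating trivial cofibrations of $s\Aa$ and of the pushout-products of the $j_s$ with the maps $\partial\Delta[m]\to\Delta[m]$, $m\geq0$. The $J_\Sigma$-injective algebras are exactly the $\Sigma$-local ones. The small object argument gives an accessible functor $R$ with $\Sigma$-local values, together with natural relative $J_\Sigma$-cell complexes $X\to RX$.

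\begin{lem}\label{cells}Let $\Ww$ be a closed class.
\begin{itemize}
\item[(a)]If $X\vee s\in\Ww$ for all discrete $X$ and all $s\in\Sigma$, then $\Ww$ contains all relative $J_\Sigma$-cell complexes.
\item[(b)]If this holds for all free discrete $X$, then $\Ww$ contains all relative $J_\Sigma$-cell complexes with cofibrant domain.
\end{itemize}\end{lem}

\begin{proof}Let $X$ range over all simplicial algebras in case (a), and over the cofibrant ones in case (b). Call a map $u$ between cofibrant objects \emph{stable} if $X\vee u\in\Ww$ for all such $X$. Each $s\in\Sigma$ is stable, because $X\vee s$ is the diagonal of $[p]\mapsto X_p\vee s$; in case (b) we also use that $X$ is a retract of a degreewise free algebra. Stable maps have the $2$-out-of-$3$ property and are preserved by finite coproducts. Weak equivalences between cofibrant objects are stable by Brown's Lemma, since $X\vee-$ preserves trivial cofibrations. Hence $j_s$ is stable. So is $j_s\otimes K$ for a finite simplicial set $K$, being the diagonal of $[p]\mapsto\bigvee_{K_p}j_s$.

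We claim that if $u:C\to D$ is a stable cofibration, then each pushout $X\to X\vee_CD$ belongs to $\Ww$. Consider the bar construction
$$B_p(X,C,D)=X\vee C^{\vee p}\vee D,$$
which is augmented over $X\vee_CD$. If $D_m=C_m\vee E$, then the augmented simplicial algebra $B_\bullet(X_m,C_m,D_m)=B_\bullet(X_m,C_m,C_m)\vee E$ has an extra degeneracy. By the description of cofibrations above, the diagonal of $B_\bullet(X,C,D)$ therefore maps to $X\vee_CD$ by a weak equivalence. The same holds for $B_\bullet(X,C,C)$ and $X$. The map $B_p(X,C,C)\to B_p(X,C,D)$ belongs to $\Ww$ for each $p$, and the claim follows.

Applying the claim to coproducts $X\vee C'$, we see that the pushout of a stable cofibration along a map to a cofibrant $C'$ is again stable. By $2$-out-of-$3$, the pushout-product of $j_s$ with $\partial\Delta[m]\to\Delta[m]$ is thus stable. So all maps of $J_\Sigma$ are stable cofibrations, and the lemma follows from the claim by transfinite composition.\end{proof}

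\subsection{Proof of Theorem \ref{criterion}}Suppose that the localisation exists. The functor $X\vee-$ preserves its trivial cofibrations. By Brown's Lemma it takes $s\in\Sigma$, which is a weak equivalence between cofibrant objects there, to a $\Sigma$-equivalence.

For the converse, let $\Ww$ be the class of $\Sigma$-equivalences. We use Smith's theorem \cite[Proposition 2.2]{Barwick}. Since $\Ww$ is stable under retracts, has the $2$-out-of-$3$ property and contains the trivial fibrations, that theorem provides the model structure once two things are known: $\Ww$ is accessible and accessibly embedded in the arrow category, and the cofibrations in $\Ww$ are stable under transfinite composition and pushout.

Call a map \emph{anodyne} if it is a retract of a relative $J_\Sigma$-cell complex. Anodyne maps belong to $\Ww$ by Lemma \ref{cells}a. Hence $f\in\Ww$ if and only if $Rf$ is a weak equivalence. The weak equivalences of a combinatorial model category are accessible and accessibly embedded \cite[Proposition 2.5]{Barwick}, and therefore so is $\Ww$. Stability under transfinite composition holds because $\Ww$ is closed.

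Let $i:X\to Y$ be a cofibration in $\Ww$. Put $Y'=RX\vee_XY$ and let $g$ be the anodyne composite $Y\to Y'\to RY'$. The map $RX\to RY'$ is a cofibration and a $\Sigma$-equivalence between $\Sigma$-local algebras, hence a trivial cofibration of $s\Aa$. Thus $g$ and $gi$ are both anodyne. They remain so after pushout along any map $X\to X_1$. By $2$-out-of-$3$ the pushout of $i$ belongs to $\Ww$, and the localisation exists.

Its fibrant objects are $J_\Sigma$-injective, hence $\Sigma$-local. Conversely, a map from $X$ to a $\Sigma$-local algebra extends along $gi$, and therefore along $i$.\qed

\part{Semi-free coproducts of $n$-operads}

\section{Complete graphs and local equivalences of presheaves}

\subsection{Labels, graphs and ordinals}The \emph{levels} are the integers $0,\dots,n-1$ if $n$ is finite, and the integers $p\leq0$ if $n=\infty$, as in \cite[Section 12.1]{BB}. A \emph{label} is a pair $(p,\pm)$ consisting of a level and a sign. Labels are partially ordered by
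$$(p,\epsilon)<(q,\epsilon')\quad\text{if and only if}\quad p<q.$$
A \emph{complete graph} $G$ on a finite set $A$ assigns a label $G(a,b)$ to each ordered pair of distinct elements, in such a way that exchanging $a$ and $b$ changes the sign. We write $a<_pb$ for $G(a,b)=(p,+)$, and we require each relation $<_p$ to be without cycles. Under pairwise comparison of labels, complete graphs on $A$ form a poset $\Kk(A)$.

An \emph{$n$-ordinal} on $A$ is a complete graph in which $a<_pb$ and $b<_qc$ imply $a<_{\min(p,q)}c$. The union of its relations is then a total order. The $n$-ordinals form a subposet $\Jj(A)\subset\Kk(A)$, whose order relation is the domination of \cite[Definition 12.3]{BB}.

Let $\pi:A\to D$ be a map of finite sets, with fibres $A_d$. For $T\in\Jj(A)$ we write $T_d$ for its restriction to $A_d$. For $G\in\Kk(D)$ we write
$$T\leq_\pi G\quad\text{if}\quad T(a,a')\leq G(\pi a,\pi a')\text{ whenever }\pi a\neq\pi a'.$$
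Given $S_d\in\Jj(A_d)$ for each $d$, the \emph{substitution} $G(S_\bullet)\in\Kk(A)$ is labelled by $S_d$ inside $A_d$ and by $G$ between different fibres. Thus
\begin{equation}\label{subst}T\leq G(S_\bullet)\iff T\leq_\pi G\text{ and }T_d\leq S_d\text{ for all }d.\end{equation}

The next lemma is a form of the well-known contractibility of the cells of the complete graph operad, cf. \cite{Berger,BFV,BM}. We include the short argument.

\begin{lem}\label{contractible}For each $G\in\Kk(A)$ the poset $\Jj(A)_{\leq G}$ of $n$-ordinals $T\leq G$ is contractible. For finite $n$, the nerve of $\Jj(A)$ is weakly equivalent to the space of configurations of $A$ in $\RR^n$, compatibly with restriction to subsets of $A$.\end{lem}

\begin{proof}For $n=\infty$, any total order placed at a sufficiently low level lies below finitely many given graphs. Hence $\Jj(A)$ and $\Jj(A)_{\leq G}$ are non-empty and directed downwards.

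Let $n$ be finite, and number the coordinates of $\RR^n$ from $0$ to $n-1$. A configuration $x$ determines an $n$-ordinal $t(x)$: we have $a<_pb$ if $x_a$ and $x_b$ first differ in coordinate $p$ and $x_a^p<x_b^p$. The set $U_G=\{x\,|\,t(x)\leq G\}$ consists of those $x\in(\RR^n)^A$ such that, whenever $a<_pb$ in $G$, either $x_a$ and $x_b$ differ in a coordinate before $p$, or $x_a^p<x_b^p$. It is open.

Since the relations of $G$ have no cycles, there is a point $y$ with $y^p_a<y^p_b$ whenever $a<_pb$. Given $x\in U_G$, move coordinate $n-1$ linearly to that of $y$, then coordinate $n-2$, and so on. While coordinate $q$ moves, the conditions of level $p<q$ are untouched, those of level $q$ persist by convexity, and those of level $p>q$ hold because coordinate $p$ already agrees with that of $y$. So $U_G$ is contractible.

Give $\Jj(A)$ the topology whose open sets are the down-sets. Then $t$ is continuous, and the preimage of the smallest open neighbourhood of $T$ is the contractible set $U_T$. By McCord \cite[Theorems 2 and 6]{McCord}, the preimage of any down-set is then naturally weakly equivalent to the nerve of that down-set.\end{proof}

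For $3\leq n<\infty$ the configuration space is $(n-2)$-connected, and the projections to pairs of points identify its homology in degree $n-1$ with a sum of copies of $H_{n-1}(S^{n-1})$, see \cite{Cohen}. Hence $\Jj(A)$ is simply connected and
\begin{equation}\label{pitwo}\pi_2\Jj(A)\longrightarrow\prod_{\{a,a'\}\subset A}\pi_2\Jj(\{a,a'\})\quad\text{is injective.}\end{equation}

\subsection{Local equivalences of presheaves}\label{presheaves}A map of simplicial sets is a \emph{$k$-equivalence} if it induces bijections on $\pi_i$ for $i\leq k$ and all base points. Presheaves take values in simplicial sets unless otherwise stated. For a presheaf $M$ on $\Jj(A)$ we write $hM$ for its Bousfield-Kan homotopy colimit. For $G\in\Kk(A)$ let $[G]$ be the presheaf on $\Jj(A)$ which is a point at $T\leq G$ and empty elsewhere. If $G$ is an $n$-ordinal, $[G]$ is representable.

A presheaf $Z$ is \emph{$k$-local} if its values are $k$-truncated and its restriction maps are weak equivalences. A map $f$ of presheaves is a \emph{$k$-local equivalence} if $\map(f,Z)$ is a weak equivalence for all $k$-local $Z$. Between $k$-local presheaves these are the pointwise weak equivalences. By \cite[Proposition 5.5.4.15]{Lurie}:
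\begin{itemize}\item[($*$)]The $k$-local equivalences form the smallest class which contains the pointwise $k$-equivalences and the maps $[S]\to[S']$ for $S\leq S'$ in $\Jj(A)$, has the $2$-out-of-$3$ property, and is stable under homotopy colimits.\end{itemize}
In particular $h$ takes $k$-local equivalences to $k$-equivalences. For $n=\infty$ the converse holds as well. Indeed $h$ is then equivalent to a filtered colimit, and each $k$-local presheaf is pointwise equivalent to a constant one.

\begin{lem}\label{graphs}For $G\leq G'$ in $\Kk(A)$, the map $[G]\to[G']$ is a $k$-local equivalence for all $k$.\end{lem}

\begin{proof}The presheaf $[G]$ is the homotopy colimit of the representables $[T]$ over the contractible poset $\Jj(A)_{\leq G}$, and all maps of this diagram are $k$-local equivalences. So $[T]\to[G]$ is a $k$-local equivalence for $T\leq G$. The same holds for $G'$, and we conclude by $2$-out-of-$3$.\end{proof}

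\section{Flat presheaves}

Fix a map of finite sets $\pi:A\to D$. For a presheaf $P$ on $\Jj(A)$ and presheaves $M_d$ on $\Jj(A_d)$, define a presheaf on $\Jj(A)$ by
$$(P\boxtimes M_\bullet)(T)=P(T)\times\prod_{d\in D}M_d(T_d).$$
This construction preserves pointwise $k$-equivalences and homotopy colimits in each variable. For $G\in\Kk(D)$ let $[G]_\pi$ be the presheaf which is a point at $T\leq_\pi G$ and empty elsewhere.

\begin{defin}A presheaf $P$ is \emph{$k$-flat} (with respect to $\pi$) if $P\boxtimes-$ takes families of $k$-local equivalences $M_d\to M'_d$ to $k$-local equivalences.\end{defin}

Flatness is invariant under pointwise $k$-equivalence, and it is preserved by homotopy colimits.

\begin{lem}\label{flat}--
\begin{itemize}
\item[(i)]$P$ is $k$-flat provided $P\boxtimes[S_\bullet]\to P\boxtimes[S'_\bullet]$ is a $k$-local equivalence whenever $S_d\leq S'_d$ in $\Jj(A_d)$ for all $d$.
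\item[(ii)]Each $[G]_\pi$ is $k$-flat.
\item[(iii)]For $G\leq G'$ and any $M_\bullet$, the map $[G]_\pi\boxtimes M_\bullet\to[G']_\pi\boxtimes M_\bullet$ is a $k$-local equivalence.
\end{itemize}\end{lem}

\begin{proof}Every presheaf is a homotopy colimit of representables. Under the hypothesis of (i), the functor $P\boxtimes-$ therefore takes $[S_d]\to[S'_d]$ in one variable to a $k$-local equivalence, whatever the other variables are. By ($*$) it preserves $k$-local equivalences in each variable. For (ii) and (iii) it is likewise enough to consider representables. We have $[G]_\pi\boxtimes[S_\bullet]=[G(S_\bullet)]$ by (\ref{subst}), so Lemma \ref{graphs} applies.\end{proof}

From now until the end of this section $\pi$ is surjective. Let $\Phi$ be a presheaf of \emph{sets} on $\Kk(D)$, and let $\gamma:Q\to\Kk(D)$ be its poset of elements. Put
$$Q_T=\{q\in Q\,|\,T\leq_\pi\gamma(q)\},\qquad\Phi_\pi(T)=\pi_0(Q_T)=\colim_{T\leq_\pi G}\Phi(G).$$
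The presheaves $\Phi_\pi$ are the strict colimits which occur in semi-free coproducts. The following theorem is the central step.

\begin{theorem}\label{key}If $n\in\{1,2,\infty\}$ or $k\leq1$, then $\Phi_\pi$ is $k$-flat for every $\Phi$.\end{theorem}

\begin{proof}Let $\Phi^h(T)$ be the nerve of $Q_T$. Then $\Phi^h=\hocolim_{q\in Q}[\gamma(q)]_\pi$, so $\Phi^h$ is $k$-flat for all $n$ and $k$. Since $\Phi_\pi=\pi_0\Phi^h$, this settles the case $k=0$. It also settles $n=1$, where $Q$ is discrete.\vspace{1ex}

\emph{The case $n=2$.} We show that each component of $Q_T$ has a least element, so that $\Phi^h\to\Phi_\pi$ is a pointwise weak equivalence. Call a pair $(d,d')$ \emph{separated} if all $T(a,a')$ with $a\in A_d$, $a'\in A_{d'}$ are equal to one label of level $0$. Let $T\leq_\pi G$. A pair which is not separated has level $1$ in $G$. Define $G^\flat$ by giving each separated pair its common label, and by keeping the label of $G$ on the other pairs. The relation $<_0$ of $G^\flat$ has no cycles because that of $T$ has none, and the relation $<_1$ of $G^\flat$ is contained in that of $G$. So $G^\flat\in\Kk(D)$ and $T\leq_\pi G^\flat\leq G$. Labels of level $1$ are maximal, so $G\leq G'$ implies $G^\flat=G'^\flat$.

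For $q\in Q_T$ let $q^\flat\leq q$ be its restriction to $\gamma(q)^\flat$. Then $q\mapsto q^\flat$ is constant on each component of $Q_T$, and its value is the least element of that component.\vspace{1ex}

\emph{The case $n=\infty$.} The posets $\Jj(A)$ are directed downwards, and the restrictions $T_d$ are coinitial in $\Jj(A_d)$. Since filtered colimits commute with finite products,
$$\colim(P\boxtimes M_\bullet)=\colim P\times\prod_d\colim M_d.$$
By Section \ref{presheaves} every presheaf $P$ is therefore $k$-flat.\vspace{1ex}

\emph{The case $k=1$, $3\leq n<\infty$.} Fix $S_d\leq S'_d$. Let $\Omega\subset\Omega'\subset\Jj(A)$ be the down-sets defined by $T_d\leq S_d$ for all $d$, resp. by $T_d\leq S'_d$ for all $d$. Put $N=\Phi^h\boxtimes[S_\bullet]$ and $N'=\Phi^h\boxtimes[S'_\bullet]$. These presheaves agree with $\Phi^h$ on $\Omega$, resp. $\Omega'$, and are empty elsewhere. We know that $N\to N'$ is a $1$-local equivalence. By Lemma \ref{flat}i we have to prove the same for $\pi_0N\to\pi_0N'$.

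\emph{Step 1.} For a simplicial set $K$ and a $1$-type $L$, the map $\map(\pi_0K,L)\to\map(K,L)$ is, up to homotopy, the inclusion of the components of those maps which kill all loops. Mapping spaces of presheaves are homotopy limits of such mapping spaces. So for a $1$-local $Z$, the space $\map(\pi_0N,Z)$ is the union of those components of $\map(N,Z)$ whose maps kill all loops in all $N(T)$, and similarly for $N'$. We may take $Z$ injectively fibrant. Since $\map(N',Z)\simeq\map(N,Z)$, it is enough to prove:
\begin{itemize}\item[]if $f:N'\to Z$ kills all loops in $Q_T$ for $T\in\Omega$, it does so for $T\in\Omega'$.\end{itemize}

Fix a closed edge path $\ell$ in $Q$. Let $\Omega_\ell$ be the down-set of those $T\in\Omega'$ for which $\ell$ lies in $Q_T$. Say that $\ell$ \emph{dies at} $T\in\Omega_\ell$ if its image in $Z(T)$ is null-homotopic. As $Z$ is locally constant, this depends only on the component of $T$ in $\Omega_\ell$. By assumption $\ell$ dies on $\Omega\cap\Omega_\ell$.

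\emph{Step 2.} We compare two elements $T_1,T_2\in\Omega_\ell$. For a vertex or edge $c$ of $\ell$, with largest vertex $q_c$, let $N'_c\subset N'$ be the subpresheaf given by the nerves of $Q_T\cap c$. It is supported on $\Jj(A)_{\leq\gamma(q_c)(S'_\bullet)}$ and has contractible values there. By Lemma \ref{contractible}, $hN'_c$ is contractible. Hence we can construct, cell by cell, a homotopy $H:S^1\times[0,1]\to|hN'|$ from the copy of $\ell$ over $T_1$ to the copy over $T_2$, which maps $c\times[0,1]$ into $|hN'_c|$. Its projection to $\Jj(A)$ is constant at both ends, so it defines a class $\delta(T_1,T_2)\in\pi_2\Jj(A)$.

Project further to $\Jj(\{a,a'\})$. The cell $c\times[0,1]$ lands in the contractible poset of labels below $\gamma(q_c)(S'_\bullet)(a,a')$. Any two homotopies with this property and with the same ends are homotopic relative to the ends. So the image of $\delta(T_1,T_2)$ depends only on the labels $T_1(a,a')$ and $T_2(a,a')$, and it vanishes if they are equal. Call an $n$-ordinal \emph{linear} if all its labels have level $0$. By (\ref{pitwo}) we obtain:
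\begin{itemize}\item[(A)]If $T_1,T_2\in\Omega_\ell$ are linear and differ by the transposition of two neighbours $a,a'$, then $\delta(T_1,T_2)$ depends, up to sign, only on $\{a,a'\}$.\end{itemize}

The homotopy fibre of $hZ\to\Jj(A)$ at $T$ is $Z(T)$, by Quillen's lemma on locally constant diagrams \cite[\S1]{QuillenK}. The homotopies $H$ show that the images of $\ell$ over all $T\in\Omega_\ell$ lie in one component of $hZ$. Let $\Lambda\subset\pi_2\Jj(A)$ be the image of $\pi_2$ of this component. Suppose that $\ell$ dies at $T_1$. Capping $fH$ with a null-homotopy in $Z(T_1)$ gives an element of $\pi_2(hZ,Z(T_2))$ which projects to $\delta(T_1,T_2)$ and whose boundary is the image of $\ell$. The exact homotopy sequence yields:
\begin{itemize}\item[(B)]If $\ell$ dies at $T_1$, then it dies at $T_2$ if and only if $\delta(T_1,T_2)\in\Lambda$.\end{itemize}

\emph{Step 3.} Let $T\in\Omega_\ell$. The total order of $T$, placed at level $0$, lies below $T$, so we may assume $T$ linear. Let $\prec$ be the transitive relation on $D$ generated by the relations $d<_0d'$ which occur in $\gamma(q)$ for some vertex $q$ of $\ell$. A linear element of $\Omega'$ belongs to $\Omega_\ell$ if and only if all of $A_d$ precedes all of $A_{d'}$ whenever $d\prec d'$. In particular $\prec$ is a strict partial order.

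Let $G_0$ be the linear $n$-ordinal on $D$ which orders the fibres by their first elements in $T$, and put $T_0=G_0(T_\bullet)$. In $\Omega_\ell$ we have
$$T_0\leq G_0(S'_\bullet)\geq G_0(S_\bullet),$$
and the last $n$-ordinal belongs to $\Omega$. So $\ell$ dies at $T_0$.

Pass from $T_0$ to $T$ by transpositions of neighbours, exchanging only pairs which $T$ and $T_0$ order differently. If $a\in A_d$, $a'\in A_{d'}$ is such a pair, then $d\neq d'$ and neither fibre entirely precedes the other in $T$. So $d$ and $d'$ are incomparable for $\prec$, and the whole sequence stays in $\Omega_\ell$.

For such a pair choose a linear extension of $\prec$ in which $d$ and $d'$ are consecutive. Arrange the fibres in this order, and order each fibre $A_e$ by the total order of $S_e$. Then shuffle $A_d$ and $A_{d'}$ so that $a$ and $a'$ become neighbours. The resulting linear $n$-ordinal belongs to $\Omega\cap\Omega_\ell$, and so does the one obtained by transposing $a$ and $a'$. The loop dies at both, so by (B) their class $\delta$ belongs to $\Lambda$. By (A), the class of every step from $T_0$ to $T$ belongs to $\Lambda$. By (B) again, $\ell$ dies at $T$.\end{proof}

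\section{Existence of the localisation}

\subsection{Higher operads}\label{operads}A simplicial \emph{$n$-operad} $X$ consists of a simplicial set $X_T$ for each isomorphism class of $n$-ordinals, a unit in $X_U$ for the one-element ordinal $U$, and multiplications
$$X_S\times\prod_{b\in B}X_{T_b}\longrightarrow X_T\qquad(\sigma:A\to B,\ T\in\Jj(A),\ S\in\Jj(B),\ T\leq_\sigma S),$$
which are associative and unital \cite[Definition 12.9]{BB}. Taking $\sigma$ to be the identity and inserting units makes $T\mapsto X_T$ a presheaf $X(A)$ on $\Jj(A)$. A fibrant $n$-operad is $k$-local precisely when all $X(A)$ are $k$-local.

The $n$-operad is \emph{constant-free} if $X_\emptyset$ is empty, and \emph{normal} if in addition $X_U$ is a point. Each of the three kinds of $n$-operads forms a category $s\Aa$ as in Section \ref{general}, the set $I$ consisting of the $n$-ordinals of cardinality at least $0$, $1$ and $2$ respectively. The two smaller categories are coreflective in the largest, since one can discard the constants and the non-trivial unary operations. So coproducts, and the free $n$-operads $F_T$ on one operation of arity $T\in I$, are the same in all three.

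For $S\leq S'$ the restriction map $X_{S'}\to X_S$ is represented by a map $F_S\to F_{S'}$. Let $\Sigma_k$ consist of these maps for $S<S'$ and, if $k$ is finite, of the maps
\begin{equation}\label{trunc}F_T\otimes\partial\Delta[k+2]\longrightarrow F_T\otimes\Delta[k+2]\qquad(T\in I).\end{equation}
The $\Sigma_k$-local objects and the $\Sigma_k$-equivalences are the $k$-local $n$-operads and the $k$-local equivalences of the introduction.

\subsection{Trees}\label{trees}A \emph{tree on $A$} is an isomorphism class of finite rooted trees with set of leaves $A$, equipped with an $n$-ordinal $S_v$ on the incoming edges of each vertex $v$. Vertices with one or no incoming edge are allowed, and so is the tree without vertices. A tree $\tau$ defines a complete graph $\gamma(\tau)\in\Kk(A)$ by
$$\gamma(\tau)(a,a')=S_v(e,e'),$$
where the paths from $a$ and $a'$ to the root meet at $v$ and enter it through $e$ and $e'$. The tree is \emph{$T$-planar} if $T\leq\gamma(\tau)$.

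We use two facts from \cite{BB}, neither of which depends on tameness. First, the free $n$-operad on a collection $K$ consists in arity $T$ of the $T$-planar trees with an element of $K_{S_v}$ at each vertex $v$ \cite[Proposition 12.14 and Section 14.2]{BB}.

Second, semi-free coproducts are colimits over a category of two-coloured trees \cite[Theorem 6.17 and Section 6.20]{BB}. For discrete $X$ and $S\in\Jj(B)$ this says the following. Consider trees with two kinds of vertices. An \emph{$X$-vertex} $v$ carries an element of $X_{S_v}$. A \emph{$K$-vertex} has its incoming edges identified with $B$, and $S_v=S$. An \emph{expansion} of $\tau$ is a tree $\tau'$ obtained by replacing an $X$-vertex $v$ with an $S_v$-planar tree of $X$-vertices whose composite in $X$ is the element carried by $v$. Note that $\gamma(\tau)\leq\gamma(\tau')$. Then $(X\vee F_S)_T$ is the set of $T$-planar trees, modulo identification of each $T$-planar tree with its expansions.

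For $S\leq S'$, the map $X\vee F_S\to X\vee F_{S'}$ replaces $S$ with $S'$ at all $K$-vertices. If $X$ is normal and $|B|\geq2$, one may restrict throughout to trees whose vertices have at least two incoming edges \cite[Proposition 12.16]{BB}. Both facts hold for $n=\infty$ as well, since each operation and each relation involves only finitely many levels.\vspace{1ex}

Let $\Uu_k$ be the class of maps $X\to Y$ of $n$-operads such that $X(A)\to Y(A)$ is a $k$-local equivalence of presheaves for all $A$. Diagonals and filtered colimits are computed on underlying presheaves, so $\Uu_k$ is a closed class. The coproduct of a map (\ref{trunc}) with any $X$ is bijective in simplicial degrees $\leq k+1$. It is thus a pointwise $k$-equivalence and belongs to $\Uu_k$.

For $k=\infty$ the following description of the local equivalences is in substance contained in \cite{BW}, where the semi-model structure is obtained by transfer.

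\begin{pro}\label{underlying}For all $n$ and $k$, the $k$-local equivalences of $n$-operads are the maps in $\Uu_k$.\end{pro}

\begin{proof}Let $X$ be free and discrete. Then $X\vee F_S$ is free, so $(X\vee F_S)(A)$ is a coproduct of presheaves $[\gamma(\tau)]$, indexed by trees of generators. For $S\leq S'$ the map to $(X\vee F_{S'})(A)$ is bijective on the indexing trees, and it is a $k$-local equivalence on each summand by Lemma \ref{graphs}. Hence $X\vee s\in\Uu_k$ for all $s\in\Sigma_k$. Also $X\vee s$ is a $\Sigma_k$-equivalence, since $X$ is cofibrant.

By Lemma \ref{cells}b, for cofibrant $Y$ the map $Y\to RY$ belongs to both classes. Both classes contain the weak equivalences and have the $2$-out-of-$3$ property, and between $k$-local $n$-operads both reduce to the weak equivalences. So they coincide.\end{proof}

\begin{pro}\label{semifree}Assume $n\in\{1,2,\infty\}$ or $k\leq1$. For every discrete $n$-operad $X$ and all $S<S'$ in $\Jj(B)$, the map $X\vee F_S\to X\vee F_{S'}$ belongs to $\Uu_k$.\end{pro}

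\begin{proof}The \emph{height} of a tree is the largest number of $K$-vertices on a path going upwards from the root. It is unchanged by expansion. Let $Y^r_S(A)\subset(X\vee F_S)(A)$ consist of the classes of height $\leq r$, and let $Y_S^{-1}(A)$ be empty. Put
\begin{equation}\label{M}M_S^r(A)=\mathbf{1}(A)\ \sqcup\coprod_{\sigma:A\to B}[S]_\sigma\boxtimes Y_S^{r-1}(A_\bullet),\end{equation}
where $\mathbf{1}(A)$ is a point if $|A|=1$ and empty otherwise. This presheaf describes the trees of height $\leq r$ which are a bare edge or whose lowest vertex is a $K$-vertex, up to expansion above that vertex.

Cut a tree of height $\leq r$ just below its lowest $K$-vertices. We get a tree $\rho$ of $X$-vertices, with a piece of the kind just described on each of its inputs. The pieces which have leaves define a partition $\pi:A\to D$, and the others define elements of the set $M^r_S(\emptyset)$.

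Accordingly, let $\Ee$ be the graph whose vertices are the trees $\rho$ of $X$-vertices having the leaves $D$ and finitely many further leaves, each of the latter marked by an element of $M^r_S(\emptyset)$. The edges of $\Ee$ are the expansions. Write $\gamma(\rho)\in\Kk(D)$ for the complete graph of $\rho$ restricted to $D$. The original tree is $T$-planar if and only if $T\leq_\pi\gamma(\rho)$ and the piece over each $d$ is $T_d$-planar. Each expansion takes place either in $\rho$ or in one piece. So $\rho$ contributes the factor $\pi_0\Ee_T$, where $\Ee_T$ is the full subgraph on those $\rho$ with $T\leq_\pi\gamma(\rho)$.

For $G\in\Kk(D)$ let $\Phi(G)$ be the set of components of the full subgraph of $\Ee$ on those $\rho$ with $G\leq\gamma(\rho)$. This defines a presheaf of sets on $\Kk(D)$. The evident map $\Phi_\pi(T)\to\pi_0\Ee_T$ is bijective. Its inverse sends $\rho$ to the class of $\rho$ in $\Phi(\gamma(\rho))$, and is well defined because the two ends of an edge have comparable complete graphs. We obtain
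\begin{equation}\label{Y}Y^r_S(A)\cong\coprod_{\pi}\Phi_\pi\boxtimes M^r_S(A_\bullet),\end{equation}
where $\pi:A\to D$ runs through the partitions of $A$, and $\Phi$ depends only on $X$, $D$ and the set $M^r_S(\emptyset)$. Both (\ref{M}) and (\ref{Y}) are natural in $S$.

We prove by induction on $r$ that $Y^r_S(A)\to Y^r_{S'}(A)$ is a $k$-local equivalence for all $A$, and a bijection for $A=\emptyset$. This is trivial for $r=-1$. If it holds for $r-1$, then (\ref{M}) and Lemma \ref{flat}ii--iii give the same two statements for $M^r_S(A)\to M^r_{S'}(A)$. In particular $S$ and $S'$ have the same presheaves $\Phi$. By Theorem \ref{key} the $\Phi_\pi$ are $k$-flat, and (\ref{Y}) completes the induction. The proposition follows by taking the union over $r$.\end{proof}

\subsection{Proof of Theorem \ref{main}a}By Proposition \ref{semifree} and the observation on (\ref{trunc}) in Section \ref{trees}, we have $X\vee s\in\Uu_k$ for all discrete $X$ and all $s\in\Sigma_k$. By Proposition \ref{underlying} these maps are $\Sigma_k$-equivalences. Theorem \ref{criterion} applies.\qed

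\part{Obstructions}

In this part $V_p$ denotes the $n$-ordinal $c<_pc'$ on a set $\{c,c'\}$, and $\overline{V}_p$ denotes $c'<_pc$. The $n$-operads we construct are normal. By Section \ref{operads} they serve equally in the constant-free and in the general case.

\section{Failure of tameness and of left properness}

\subsection{A component without terminal object}\label{component}Let $2\leq n\leq\infty$, and let $t$ be the highest level. Let $T$ be the $n$-ordinal on $\{a,b,c,c'\}$ given by
$$a<_tc,\qquad b<_tc',\qquad x<_{t-1}y\ \text{ for }x\in\{a,c\},\ y\in\{b,c'\}.$$
For $n=2$ this is a configuration on two vertical lines, with $a$ below $c$ on the left and $b$ below $c'$ on the right.

Consider the $T$-planar trees with exactly one $K$-vertex, which has arity $V_{t-1}$ and carries the leaves $c,c'$ on its inputs of the same names. Call its outgoing edge $d$. The rest is a tree $\rho$ of $X$-vertices on $\{a,b,d\}$, and $T$-planarity means
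\begin{equation}\label{constraints}\gamma(\rho)(a,d)=(t,+),\qquad\gamma(\rho)(b,d)=(t,+),\qquad\gamma(\rho)(a,b)\geq(t-1,+).\end{equation}
If $\gamma(\rho)$ is an $n$-ordinal, then $a<_{t-1}b$ is excluded, since together with $b<_td$ it would give $a<_{t-1}d$.

Write $(xy)$ and $(xyz)$ for vertices whose inputs are ordered at level $t$, and $(x|y)$ for a vertex with $x<_{t-1}y$. Exactly seven trees with at least two inputs at each vertex satisfy (\ref{constraints}). Drawing an arrow from each expansion to the tree it expands, we get
\begin{equation}\label{seven}(a(bd))\to(abd)\leftarrow((ab)d)\to((a|b)d)\leftarrow((ba)d)\to(bad)\leftarrow(b(ad)).\end{equation}
This is a connected component of the semi-free coproduct classifier for normal $n$-operads \cite[Section 12.26]{BB}. It has three maximal objects.

\subsection{Proof of Theorem \ref{notproper}}A polynomial monad is tame if every component of its semi-free coproduct classifier has a terminal object \cite[Definition 6.19]{BB}. So the monad for normal $n$-operads is not tame.

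In the constant-free and reduced cases the component containing (\ref{seven}) has further objects, but still no terminal one. Indeed, let $\rho$ be terminal. Since $\rho$ receives maps from $(abd)$ and $(bad)$, the label $\gamma(\rho)(a,b)$ lies below $(t,+)$ and $(t,-)$. So it equals $(t-1,+)$. Moreover, if the paths from $a,b,d$ to the root do not all meet at one vertex of a tree, the same is true after inserting trees into its vertices. Since $\rho$ receives a map from $(abd)$, they meet at one vertex of $\rho$. Hence $\gamma(\rho)$ is an $n$-ordinal, which we have excluded.

Now define a normal simplicial $n$-operad $X$ by
$$X_{V_t}=\partial\Delta[1],\qquad X_{V_{t-1}}=\Delta[1],$$
and by a point in every other non-empty arity. Let both maps $X_{V_t}\to X_{V_{t-1}}$ be the inclusion. Every other multiplication is an identity or has a point as its target, so the axioms hold. Let $X'$ be obtained from $X$ by replacing $\Delta[1]$ with a point. The projection $X\to X'$ is a weak equivalence.

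By Section \ref{trees}, applied in each simplicial degree, the component (\ref{seven}) contributes a summand to $(X\vee F_{V_{t-1}})_T$. The two outer objects do not affect the colimit. The summand is therefore the colimit of
$$\ast\longleftarrow X_{V_t}\times X_{V_t}\longrightarrow X_{V_t}\times X_{V_{t-1}}\longleftarrow X_{V_t}\times X_{V_t}\longrightarrow\ast.$$
This consists of two intervals with all four ends identified, so it is $S^1\vee S^1$. The corresponding summand for $X'$ is a point. Hence the pushout of $X\to X'$ along the cofibration $X\to X\vee F_{V_{t-1}}$ is not a weak equivalence.

For $n=1$, general $n$-operads are non-symmetric operads, and these are left proper by \cite[Theorem 8.1 and Section 9.2]{BB}. The two subcategories inherit this, since their inclusions preserve cofibrations and pushouts.\qed

\begin{remark}\label{diamond}The proof of tameness in \cite{BB} claims that each span of generating morphisms can be completed to a square \cite[Section 12.24]{BB}. The span $(abd)\leftarrow((ab)d)\to((a|b)d)$ cannot. The proposed completion chooses one leaf above each input and takes the $n$-ordinal induced on the chosen leaves. Here the choice of $c$ above $d$ gives $d<_{t-1}b$, and the choice of $c'$ gives $a<_{t-1}d$. Neither corolla is $T$-planar.\end{remark}

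\begin{remark}Since $X_{V_t}$ is discrete, normalised chains take the colimit above to the corresponding colimit of tensor products. So left properness, and the relative left properness of \cite{BB}, also fail for normal $n$-operads in chain complexes over any non-zero commutative ring, for all $n\geq2$.\end{remark}

\section{Non-existence of the localisation}

Throughout this section $3\leq n<\infty$. Let $X$ be the discrete normal $n$-operad for which $X_T$ is a point if $T$ is non-empty and has only labels of level $\leq2$, and $X_T$ is empty otherwise. This is a suboperad of the terminal $n$-operad, because $T\leq_\sigma S$ bounds the levels of $T$ by those of $S$ and of the fibres $T_b$.

\begin{pro}\label{spheres}Let $A=\{a,c,c'\}$. The map
$$h\big((X\vee F_{V_0})(A)\big)\longrightarrow h\big((X\vee F_{V_1})(A)\big)$$
takes a component of the homotopy type of $S^2\vee S^2$ to a component of the homotopy type of $S^2\vee S^2\vee S^2$. In particular it is not a $2$-equivalence.\end{pro}

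\begin{proof}For $p=0,1$ let $P_p$ be the summand of $(X\vee F_{V_p})(A)$ given by the trees with exactly one $K$-vertex, carrying the leaves $c,c'$ on its inputs of the same names. The map takes $P_0$ to $P_1$. Such a tree is determined by the label of its binary root vertex. This label belongs to the poset $Q$ of the six labels of level $\leq2$, whose nerve is $S^2$. Put
$$Q_T=\{q\in Q\,|\,T(a,c)\leq q\text{ and }T(a,c')\leq q\}.$$
Let $P^h_p(T)$ be the nerve of $Q_T$ if $T(c,c')\leq(p,+)$, and empty otherwise. By Section \ref{trees}, $P_p=\pi_0P^h_p$. On the other hand $P^h_p=\hocolim_{q\in Q}[q(U,V_p)]$ by (\ref{subst}). Lemma \ref{contractible} thus gives $hP^h_p\simeq S^2$.

If $T(a,c)$ and $T(a,c')$ are comparable, $Q_T$ is empty or has a least element. Otherwise they are the two labels of some level $j$. Then $Q_T$ is empty for $j\geq2$, consists of two incomparable points for $j=1$, and is a circle for $j=0$. The circle occurs precisely for
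$$T'=(c<_0a<_0c')\qquad\text{and}\qquad T''=(c'<_0a<_0c).$$
The condition $T(c,c')\leq(p,+)$ holds for $T'$ alone if $p=0$, and for both if $p=1$.

The $n$-ordinals $T'$ and $T''$ are minimal in $\Jj(A)$, so each of the representables $[T']$ and $[T'']$ is supported at a single element. Up to pointwise weak equivalence, $P_0$ is therefore obtained from $P_0^h$ by attaching $[T']\times D^2$ along $[T']\times S^1$. Likewise $P_1$ is obtained from $P_1^h$ by attaching two such cells, at $T'$ and at $T''$. On homotopy colimits this attaches one, resp. two, $2$-cells to the simply connected space $S^2$.\end{proof}

\begin{theorem}\label{nomodel}There is no model structure on general, constant-free or normal simplicial $n$-operads such that
\begin{itemize}
\item[(i)]$F_{V_0}\to F_{V_1}$ is a weak equivalence;
\item[(ii)]each weak equivalence $Y\to Y'$ induces $2$-equivalences $hY(A)\to hY'(A)$ for all finite sets $A$.
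\end{itemize}\end{theorem}

\begin{proof}Assume given such a model structure. We first show that $F_{V_0}$ and $F_{V_1}$ are cofibrant in it. For $B=\{c,c'\}$ we have $F_{V_p}(B)=[V_p]\sqcup[\overline{V}_p]$. A map $C\to F_{V_p}$ has a section as soon as the preimage of the summand $[V_p]$ is non-empty at $V_p$, because a vertex there lifts the generator.

Let $C\to F_{V_0}$ be a cofibrant replacement. By (ii) the preimage of $[V_0]$ is non-empty. As $V_0$ is minimal in $\Jj(B)$, it is non-empty at $V_0$. So $F_{V_0}$ is a retract of $C$ and is cofibrant. The same holds for the isomorphic $n$-operad $F_{\overline{V}_0}$.

The elements below $V_1$ in $\Jj(B)$ are $V_0$, $\overline{V}_0$ and $V_1$. Factor the map $F_{V_0}\vee F_{\overline{V}_0}\to F_{V_1}$ as a cofibration followed by a weak equivalence $C\to F_{V_1}$. Then $C$ is cofibrant. Let $C'\subset C(B)$ be the preimage of $[V_1]$. It is non-empty at $V_0$ and at $\overline{V}_0$, and $hC'$ is connected by (ii). If $C'$ were empty at $V_1$, we would have $hC'=C'(V_0)\sqcup C'(\overline{V}_0)$, which is not connected. So $F_{V_1}$ is a retract of $C$ and is cofibrant.

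By (i) and Brown's Lemma, $X\vee F_{V_0}\to X\vee F_{V_1}$ is now a weak equivalence. By Proposition \ref{spheres} this contradicts (ii).\end{proof}

\subsection{Proof of Theorem \ref{main}b}The map $F_{V_0}\to F_{V_1}$ belongs to $\Sigma_k$, so the $k$-local equivalences satisfy (i). For $k\geq2$ they satisfy (ii) by Proposition \ref{underlying} and Section \ref{presheaves}. Theorem \ref{nomodel} applies.\qed

\begin{remark}Theorem \ref{nomodel} applies whenever the weak equivalences are detected by mapping the underlying presheaves into some class of locally constant presheaves which contains the constant $2$-truncated ones. For instance, the maps which induce weak equivalences on all $hY(A)$ are not the weak equivalences of a model structure on simplicial $n$-operads for any finite $n\geq3$. For $n=\infty$ they are, by Theorem \ref{main}a.\end{remark}

\renewcommand{\refname}{Bibliography.}
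\end{document}
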